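\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Ritt's theorem for uniformly quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C65, 30D05}

\begin{abstract}
Fletcher and Macclure extended Ritt's theorem on periodic linearizers to uniformly quasiregular mappings in $\R^n$. We give a short proof of their theorem from textbook facts. In one direction, we find the rank of the automorphy group by applying a capacity inequality to the sides of a square. In the other, a single formula produces the required factorization, whether or not the origin is a branch point. No piecewise linear topology and no conjugacy theorem for loxodromic maps is needed.
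\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Linearization}

At a repelling fixed point $z_0$ with multiplier $\lambda$, a rational map $f$ has a Poincar\'e linearizer. This is a meromorphic function $L$, injective near $0$, with $L(0)=z_0$ and $f(L(z))=L(\lambda z)$. Ritt \cite{Ritt} showed that if $L$ is periodic then, up to conjugacy, $f$ is a power, Chebyshev or Latt\`es map. The following example, discussed in \cite{FM2}, shows the form a converse must take.

\begin{example}
\label{ex:cos}
The map $f(z)=2z^2-1$ satisfies $f(h(z))=h(2z)$ with $h(z)=\cos z$. Its linearizer $L(z)=\cos\sqrt z$ at $h(0)=1$ is not periodic, but $h=L\circ P$ with $P(z)=z^2$. Note that we do not have to guess $P$, since near the origin it equals $L^{-1}\circ h$.
\end{example}

\subsection{Higher dimensions}

In $\R^n$, the role of rational maps is played by uniformly quasiregular (uqr) maps. Mayer \cite{Mayer1,Mayer2} obtained uqr versions of Ritt's three families by solving the Schr\"oder equation $f\circ h=h\circ A$ with $h$ strongly automorphic. Fletcher and Macclure \cite[Theorem 1.1]{FM2} then gave the following analogue of Ritt's result. The terminology is recalled in sections 2 and 3.

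\begin{theorem}[Fletcher and Macclure]
\label{thm:main}
Let $n\geq 2$ and let $f:\overline{\R^n}\to\overline{\R^n}$ be a non-injective uqr map.
\begin{enumerate}[(i)]
\item If a linearizer for $f$ at a repelling fixed point is strongly automorphic with respect to a tame quasiconformal group $G$, then $f$ is of power-type, Chebyshev-type or Latt\`es-type.
\item Conversely, let $f$ be of one of these types and satisfy $f\circ h=h\circ A$, where $h$ is strongly automorphic with respect to a tame quasiconformal group $G$, and $A$ is uniformly quasiconformal with $AGA^{-1}\subset G$. Let $L$ be a linearizer for $f$ at $h(0)$. Then
\[ L\circ P=h \]
for a quasiregular map $P:\R^n\to\R^n$ which is strongly automorphic with respect to $\Stab(0)=\{g\in G:g(0)=0\}$. In particular, $L\circ P$ is strongly automorphic. If $0$ is not in the branch set of $h$, then $P$ is quasiconformal and $L$ itself is strongly automorphic, with respect to $PGP^{-1}$.
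\end{enumerate}
\end{theorem}

Non-injectivity of $f$ is implicit in \cite{FM2}, where linearizers are of transcendental type. It cannot be omitted, as $f(x)=2x$ with the identity as linearizer shows.

\subsection{Comparison with earlier work}

The proof of (ii) in \cite[section 4]{FM2} begins by building a quotient map for $\Stab(0)$, using triangulations and a theorem of Lange in piecewise linear topology. It then passes $A$ to the quotient, uses the theorem that loxodromic repelling maps are quasiconformally conjugate to $x\mapsto 2x$, and finishes by comparing two linearizers via \cite{FM1}. We replace these steps by one formula. If $f\circ L=L\circ\psi$, then
\[ P=\psi^m\circ(L^{-1}\circ h)\circ A^{-m} \]
on any given ball, for all large $m$. This way of extending a local conjugacy is classical, and it is used in \cite[Theorem 3.1, Corollary 3.7]{FM1} when $L^{-1}\circ h$ is injective. Our observation is that it needs no injectivity, and that the resulting map is automatically a quotient map for $\Stab(0)$.

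The substance of (i) is that the group $\Gamma$ of isometries conjugate to $G$ contains $n-1$ independent translations. For this, \cite{FM2} appeals to work of Martio and Srebro \cite{MS} and Martio \cite{Martio} on periodic mappings; see also \cite[Proposition 3.1]{Mayer2}. Martio's theorem, which is proved by a path lifting construction of Rickman, says that a map whose periods have rank between $1$ and $n-2$ has infinite multiplicity in a period strip. We only need the strongly automorphic case, and we prove it directly in Lemma \ref{lem:square}.

Any argument through periodic mappings must first produce translations. Bieberbach's theory alone, which is invoked at this point in \cite[section 3.3]{FM2}, does not do so: an irrational screw motion generates a discrete group with no non-trivial translations. Kangasniemi \cite[Theorem 1.5]{Kang} pointed out this issue and resolved it when $A$ is linear and conformal. Lemma \ref{lem:trans} covers the non-linear maps that occur in Theorem \ref{thm:main}. The principle behind it, that conjugacies of bounded distortion detect rotation angles, also appears in \cite{EZ} and the work of Kim cited there.

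\subsection{Organisation of the paper}

Section 2 lists the standard facts that we use. Section 3 contains three lemmas on the automorphy group, which are needed only for part (i). We prove Theorem \ref{thm:main} in section 4.

\section{Preliminaries}

\subsection{Quasiregular mappings}

Our general reference is \cite{Rickman}. Quasiregular maps are taken to be non-constant and may have poles. They are open, discrete and orientation preserving, and by Liouville's Theorem those defined on $\R^n$ have dense image in $\overline{\R^n}$. The branch set consists of the points where local injectivity fails. A quasiconformal map is an injective quasiregular map, and one from $\R^n$ into $\R^n$ is necessarily onto. The maximal dilatation $K(\cdot)$ is submultiplicative under composition and is the same for a quasiconformal map and its inverse.

Quasiconformal maps of $\R^n$ are quasisymmetric \cite[Theorem 11.14]{Heinonen}. That is, there is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $n$ and $K$, such that each $K$-quasiconformal $\varphi:\R^n\to\R^n$ satisfies
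\begin{equation}
\label{eq:qs}
\frac{|\varphi(x)-\varphi(y)|}{|\varphi(x)-\varphi(z)|}\leq\eta\left(\frac{|x-y|}{|x-z|}\right),\qquad x\neq z.
\end{equation}

A {\it condenser} is a pair $(U,C)$ with $U\subset\R^n$ open and $C\subset U$ compact and non-empty. Its {\it capacity} $\capa(U,C)<\infty$ is the infimum of $\int|\nabla u|^n$ over all $u\in C_0^\infty(U)$ with $u\geq1$ on $C$. We need one upper bound and one lower bound.

\begin{theorem}[V\"ais\"al\"a's inequality, {\cite[Theorem II.10.11]{Rickman}}]
\label{thm:upper}
Let $(U,C)$ be a condenser with $U$ connected and let $h:U\to\R^n$ be quasiregular. If each point of $h(C)$ has at least $m$ pre-images in $C$, then
\[ \capa(h(U),h(C))\leq\frac{K(h)}{m}\capa(U,C). \]
\end{theorem}

\begin{theorem}[The Teichm\"uller ring estimate, {\cite[\S 11]{Vaisala}}]
\label{thm:lower}
Let $(U,C)$ be a condenser such that $C$ is connected and contains distinct points $a,b$. Suppose that a continuum in $\overline{\R^n}\setminus U$ joins $\infty$ to a point $c$ with $|a-c|\leq|a-b|$. Then $\capa(U,C)\geq\tau_n$, where $\tau_n>0$ depends only on $n$.
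\end{theorem}

In \cite{Vaisala} this is expressed through moduli of path families, which agree with capacities by \cite[Proposition II.10.2]{Rickman}.

\subsection{Uqr mappings and linearizers}

A map is {\it uniformly} quasiregular, or quasiconformal, if its iterates have a common bound on their dilatations. A uniformly quasiconformal map $A:\R^n\to\R^n$ is {\it loxodromic repelling} if $A(0)=0$ and $A^m(x)\to\infty$ for every $x\neq0$. For a uniformly quasiconformal map fixing $0$, this is equivalent to
\begin{equation}
\label{eq:lox}
A^{-m}\to0\quad\text{locally uniformly in }\R^n,
\end{equation}
and also to $A^{-m}(z)\to0$ for a single $z\neq0$. Indeed, \eqref{eq:qs} gives
\[ |A^m(z)|\leq|z|\,\eta\left(\frac{|z|}{|A^{-m}(z)|}\right),\qquad |A^{-m}(x)|\leq|A^{-m}(z)|\,\eta\left(\frac{|x|}{|z|}\right). \]
So $A^m(z)\to\infty$ implies $A^{-m}(z)\to0$, which implies \eqref{eq:lox}. In turn, \eqref{eq:lox} prevents the orbit of any $x\neq0$ from having a bounded subsequence.

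\begin{definition}
A {\it linearizer} for a uqr map $f$ at a repelling fixed point $x_0$ is a quasiregular map $L:\R^n\to\overline{\R^n}$, injective near $0$, such that $L(0)=x_0$ and $f\circ L=L\circ\psi$ for a generalized derivative $\psi$ of $f$ at $x_0$.
\end{definition}

Generalized derivatives were introduced in \cite{HMM}. All we use about $\psi$ is that it is loxodromic repelling, which is what it means for $x_0$ to be repelling.

\subsection{Discrete groups of isometries}

Write $\rho(g)\in O(n)$ for the linear part of an isometry $g$ of $\R^n$. Then $\rho$ is a homomorphism whose kernel consists of the translations and, in the operator norm,
\begin{equation}
\label{eq:linpart}
\|\rho(g)-I\|=\limsup_{x\to\infty}\frac{|g(x)-x|}{|x|}.
\end{equation}
A discrete group $\Gamma$ of isometries acts properly discontinuously, so its point stabilizers are finite. By Bieberbach's theorem \cite[Theorem 3.2.8]{Wolf}, $\Gamma$ has a normal subgroup of finite index that is isomorphic to $\Z^k$ for some $k\geq0$. This subgroup need not consist of translations. We reserve the letter $T$ for the group of all translations in $\Gamma$.

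\section{Strongly automorphic quasiregular mappings}

\subsection{The definitions}

We follow \cite[section 3]{FM2}.

\begin{definition}
A {\it tame quasiconformal group} is a group $G=\varphi\Gamma\varphi^{-1}$, where $\Gamma$ is a discrete group of isometries and $\varphi:\R^n\to\R^n$ is quasiconformal. A quasiregular map $h:\R^n\to\overline{\R^n}$ is {\it strongly automorphic} with respect to $G$ if its fibres are exactly the orbits of $G$.
\end{definition}

In this situation the elements of $G$ and $\Gamma$ preserve orientation, because $h$ does.

\begin{definition}
\label{def:types}
With $h$, $G$ and $\Gamma$ as above, suppose that a uqr map $f$ satisfies $f\circ h=h\circ A$, where $A$ is loxodromic repelling and $AGA^{-1}\subset G$. If $T$ has rank $n$, then $f$ is of {\it Latt\`es-type}. If $T$ has rank $n-1$, then $f$ is of {\it Chebyshev-type} when some rotation in $\Gamma$ interchanges the two ends of a fundamental beam for $T$, and of {\it power-type} otherwise.
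\end{definition}

\subsection{The Schr\"oder equation}

The first lemma is also the first step in the proof in \cite{FM2}. We supply the usual covering argument for it.

\begin{lemma}
\label{lem:deck}
Let $h$ be strongly automorphic with respect to a discrete group of isometries $\Gamma$. If $f\circ h=h\circ A$ for a homeomorphism $A$ of $\R^n$, then $A\Gamma A^{-1}\subset\Gamma$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ and $u=AgA^{-1}$. Then $h\circ u=f\circ h\circ g\circ A^{-1}=f\circ h\circ A^{-1}=h$. The set $X$ of points with trivial stabilizer is dense and connected, since its complement is a locally finite union of affine subspaces of codimension at least two. For $x\in X$ there is a unique $g_x\in\Gamma$ with $u(x)=g_x(x)$. By continuity of $u$ and proper discontinuity, $g_x$ is locally constant in $x$. It is therefore constant, and $u\in\Gamma$.
\end{proof}

\begin{lemma}
\label{lem:trans}
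Let $\Gamma$ be a discrete group of isometries and let $A$ be loxodromic repelling with $A\Gamma A^{-1}\subset\Gamma$. Then $T$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda\cong\Z^k$ be normal in $\Gamma$, of finite index $N$. As $\Lambda$ is abelian and contains the $N$th power of every element of $\Gamma$, the formula
\[ \beta_m(g)=A^mg^NA^{-m}=(A^mgA^{-m})^N \]
defines an endomorphism of $\Lambda$ for each $m\geq0$. Put $\rho_m=\rho\circ\beta_m$. Apply \eqref{eq:qs} to $A^m$ at the points $x$, $g^N(x)$, $0$ and let $x\to\infty$. By \eqref{eq:linpart}, we obtain
\[ \|\rho_m(g)-I\|\leq\eta\big(\|\rho(g)^N-I\|\big)\leq\eta\big(N\|\rho(g)-I\|\big), \]
with $\eta$ independent of $m$. Replacing $g$ by $g^{-1}g'$ gives
\begin{equation}
\label{eq:equi}
\|\rho_m(g)-\rho_m(g')\|\leq\eta\big(N\|\rho(g)-\rho(g')\|\big),\qquad g,g'\in\Lambda.
\end{equation}
Since $O(n)$ is compact, there is a finite set $F\subset\Lambda$ such that for each $g\in\Lambda$, some $g'\in F$ makes the right hand side of \eqref{eq:equi} less than $1/3$. By compactness again, there are $i<j$ such that $\rho_i$ and $\rho_j$ differ by less than $1/3$ on $F$. They then differ by less than $1$ on all of $\Lambda$.

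Consider the endomorphism $\delta(g)=\beta_i(g)^{-1}\beta_j(g)$ of $\Lambda$. The group $\rho(\delta(\Lambda))\subset O(n)$ lies within distance $1$ of $I$. It is therefore trivial, because an eigenvalue other than $1$ would have a power with real part at most $0$. Thus $\delta(\Lambda)\subset T$.

If $\delta(g)$ is the identity, then $g^N$ commutes with $A^{j-i}$, so $g^N(0)$ is a fixed point of $A^{j-i}$. Hence $g^N(0)=0$, so $g$ has finite order and is the identity. Thus $\delta$ is an injective endomorphism of $\Lambda\cong\Z^k$, and its image has finite index.
\end{proof}

\subsection{The rank of the translation subgroup}

\begin{lemma}
\label{lem:square}
Let $h$ be strongly automorphic with respect to a discrete group of isometries $\Gamma$. If $T$ is non-trivial and of finite index in $\Gamma$, then $T$ has rank $n-1$ or $n$.
\end{lemma}

\begin{proof}
Let $W$ be the orthogonal complement of the translation vectors of $T$ and let $\pi:\R^n\to W$ be the orthogonal projection. Suppose that $\dim W\geq2$.

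Since $T$ is normal, $\Gamma$ permutes the fibres of $\pi$ and so acts on $W$ by isometries. As $T$ acts trivially, the resulting group $H$ of isometries of $W$ is finite. Moving the origin to the centroid of an orbit, we may assume that $H$ is linear. Choose an open ball $D$ in $W$ which is disjoint from its images under the non-identity elements of $H$. By strong automorphy, for every $m>0$ we have
\begin{equation}
\label{eq:sep}
h(mx)\neq h(my)\quad\text{whenever $\pi(x)$ and $\pi(y)$ are distinct points of $D$.}
\end{equation}

Take a square in $D$, with vertices $v_1,v_2,v_3,v_4$ in cyclic order, and a translation vector $t\neq0$ of $T$. For each side $E$ of the square, with opposite side $E'$, set
\[ C_E=\{x+st:x\in E,\ 0\leq s\leq1\} \]
and fix a connected open neighbourhood $U_E$ of $C_E$ in $\R^n$ with $\pi(U_E)\subset D\setminus E'$. Let $\kappa$ be the largest of the four numbers $\capa(U_E,C_E)$.

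Now let $m$ be a positive integer and put $h_m(x)=M(h(mx))$, where $M$ is an orientation preserving M\"obius map chosen so that $h_m(v_3)=\infty$. By \eqref{eq:sep}, the points $w_i=h_m(v_i)$ are distinct. Interchanging the labels $2$ and $4$ if necessary, we may assume that
\[ |w_1-w_4|\leq|w_1-w_2|. \]
Take $E=[v_1,v_2]$. The continuum $h_m(C_E)$ contains $w_1$ and $w_2$. The continuum $h_m(E')$ joins $w_4$ to $\infty$, and it avoids $h_m(U_E)$ by \eqref{eq:sep}. In particular, $h_m$ has no poles in $U_E$. Moreover, $h_m$ has period $t/m$, so each value it takes on $C_E$ is taken there at least $m$ times. Since $K(h_m)=K(h)$, Theorems \ref{thm:lower} and \ref{thm:upper} give
\[ \tau_n\leq\capa(h_m(U_E),h_m(C_E))\leq\frac{K(h)\kappa}{m}. \]
This is false for large $m$.
\end{proof}

\section{Strongly automorphic linearizers}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let the linearizer $L$ satisfy $f\circ L=L\circ\psi$, and write $G=\varphi\Gamma\varphi^{-1}$. After conjugating $\Gamma$ by a translation, we may assume that $\varphi(0)=0$. Then $h=L\circ\varphi$ is strongly automorphic with respect to $\Gamma$, the map $A=\varphi^{-1}\psi\varphi$ is loxodromic repelling, and $f\circ h=h\circ A$. Lemma \ref{lem:deck} gives $A\Gamma A^{-1}\subset\Gamma$, so $T$ has finite index in $\Gamma$ by Lemma \ref{lem:trans}.

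Suppose that $\Gamma$ is finite. Then $A\Gamma A^{-1}=\Gamma$, so $h(A(x))=h(A(y))$ implies $h(x)=h(y)$. That is, $f$ is injective on the dense open set $\Omega=h(\R^n)$. If $U_1,U_2$ are disjoint open sets, then the disjoint open sets $f(U_i\cap\Omega)$ are dense in the open sets $f(U_i)$, which must therefore be disjoint too. So $f$ is injective, contrary to hypothesis.

Hence $\Gamma$ is infinite and $T$ is non-trivial. By Lemma \ref{lem:square}, $T$ has rank $n-1$ or $n$, and so $f$ is of one of the three types in Definition \ref{def:types}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We take $A$ to be loxodromic repelling, as in Definition \ref{def:types}. Remark \ref{rem:lox} shows that this is no restriction. Let $f\circ L=L\circ\psi$ and $S=\Stab(0)$. The group $S$ is finite and $ASA^{-1}\subset S$, so
\begin{equation}
\label{eq:stab}
ASA^{-1}=S.
\end{equation}

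Near $0$, define the quasiregular map $p=L^{-1}\circ h$, using the local inverse of $L$ that sends $h(0)$ to $0$. There we have $L\circ p\circ A=f\circ h=L\circ\psi\circ p$, and so
\begin{equation}
\label{eq:local}
p\circ A=\psi\circ p
\end{equation}
on a small ball $U$ centred at $0$. Shrink $U$ so that $g(U)\cap U=\emptyset$ for all $g\in G\setminus S$. Then for $x,y\in U$, strong automorphy of $h$ gives
\begin{equation}
\label{eq:fibre}
p(x)=p(y)\iff y\in Sx.
\end{equation}

Define $P_m=\psi^m\circ p\circ A^{-m}$ on $A^m(U)$. By \eqref{eq:lox}, any given ball lies in $A^m(U)$ for all large $m$. By \eqref{eq:local}, $P_{m+1}=P_m$ wherever both are defined. So there is a map $P:\R^n\to\R^n$ which agrees on each ball with $P_m$ for all large $m$. It is quasiregular because $\psi$ and $A$ are uniformly quasiconformal. It satisfies $L\circ P=h$ because
\[ L\circ P_m=f^m\circ L\circ p\circ A^{-m}=f^m\circ h\circ A^{-m}=h. \]
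Given $x,y\in\R^n$, take $m$ large. Then \eqref{eq:fibre} and \eqref{eq:stab} yield
\[ P(x)=P(y)\iff A^{-m}(y)\in SA^{-m}(x)\iff y\in Sx. \]
Thus $P$ is strongly automorphic with respect to $S$.

If $0$ is not in the branch set of $h$, we may choose $U$ so that $p$ is injective on it. Then every $P_m$ is injective, so $P$ is a quasiconformal homeomorphism of $\R^n$. The fibres of $L=h\circ P^{-1}$ are then the orbits of the tame group $PGP^{-1}$.
\end{proof}

\begin{remark}
\label{rem:lox}
Suppose that in (ii) the map $A$ is only known to be uniformly quasiconformal. We show that it can be replaced by a loxodromic repelling map, with $f$, $h$, $G$ and $L$ unchanged.

Since $h(A(0))=f(h(0))=h(0)$, some $g\in G$ sends $A(0)$ to $0$. Replace $A$ by $gA$. This preserves the Schr\"oder equation and the inclusion $AGA^{-1}\subset G$. It also preserves uniform quasiconformality, because $(gA)^m\in GA^m$.

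Now $A(0)=0$, which is all that the derivation of \eqref{eq:local} required. Hence $p\circ A^{-1}=\psi^{-1}\circ p$ on a small closed ball $B$ about $0$, in which $p$ vanishes only at $0$. Choose $\epsilon>0$ so that $A^{-1}(x)\in B$ whenever $x\in B$ and $|p(x)|<\epsilon$. By \eqref{eq:lox} for $\psi$, there is a point $z\in B\setminus\{0\}$ with $|\psi^{-m}(p(z))|<\epsilon$ for all $m\geq0$. By induction, $A^{-m}(z)\in B$ and $p(A^{-m}(z))=\psi^{-m}(p(z))$, which tends to $0$. Therefore $A^{-m}(z)\to0$, and $A$ is loxodromic repelling by section 2.2.
\end{remark}

\end{document}
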